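\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Length-commensurability of nonarithmetic manifolds]{Bounded
length-commensurability of nonarithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two closed hyperbolic manifolds boundedly length-commensurable if, for
some integer $N\geqslant1$, multiplication by $N$ carries the set of lengths
of closed geodesics of each one into that of the other. In dimensions two and
three, we give a criterion, involving one Galois conjugate of the holonomy of
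$M$, under which a manifold is boundedly length-commensurable to $M$ if and
only if it is commensurable to $M$. Multiplicities of lengths are not used,
and nothing is assumed about the volume or the topology of the second manifold.
The criterion holds for all but finitely many closed orientable hyperbolic
$3$-manifolds below any given volume, and for a dense set of surfaces of any
given genus with any given real quadratic trace field.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

In this paper, a \emph{manifold} is a closed orientable hyperbolic manifold of
dimension $d=2$ or $3$. For a manifold $M$, let $L(M)$ be the set of lengths of
its closed geodesics, primitive or not, without multiplicities. Two manifolds
of the same dimension are \emph{length-commensurable} if
$\Q\cdot L(M)=\Q\cdot L(M')$. We call them \emph{boundedly
length-commensurable} if there is an integer $N\geqslant1$ such that
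\begin{equation}\label{E:BLC}
N\cdot L(M)\subset L(M') \quad\text{and}\quad N\cdot L(M')\subset L(M).
\end{equation}
Commensurable manifolds, i.e., those with a common finite cover, satisfy
(\ref{E:BLC}). So do manifolds with $L(M)=L(M')$, among them isospectral ones
\cite[Theorem 10.1]{PR}. The set $L(M)$ carries much less information than the
Laplace spectrum: there are pairs with $L(M)=L(M')$ and arbitrarily large
volume ratio \cite{LMNR}.

For arithmetic manifolds, length-commensurability implies commensurability.
This is due to Reid \cite{Reid} for $d=2$ and to Chinburg, Hamilton, Long and
Reid \cite{CHLR} for $d=3$; Prasad and Rapinchuk \cite{PR} analyzed general
arithmetic locally symmetric spaces. The nonarithmetic case is one of the
motivations for the genus problem of Chernousov, Rapinchuk and Rapinchuk, who
expect the surfaces length-commensurable to a given one to fall into finitely
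many commensurability classes \cite[\S6]{CRR1}. They proved that the associated
quaternion algebras fall into finitely many isomorphism classes \cite{CRR2},
but these algebras do not determine commensurability. Wolpert \cite{Wol} showed
that a generic surface is determined by its lengths counted with multiplicity
(see also \cite{BLS}). On the other hand, Futer and Millichap \cite{FM}
constructed noncommensurable $3$-manifolds whose length spectra agree on an
arbitrarily long initial segment. Our goal is to recover the commensurability
class of a nonarithmetic manifold from (\ref{E:BLC}) alone.

\vskip2mm

We use the following set-up. Write $M=\Hy^d/\Gamma$ with
$\Gamma\subset\mathrm{PSL}_2(\R)$ or $\mathrm{PSL}_2(\C)$, and lift elements to
$\SL_2$ when convenient; the signs will not matter. The translation length of
$\gamma$ is denoted $\ell(\gamma)$. A \emph{place} $v$ is an absolute value on
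$\C$ induced by a field embedding of $\C$ into $\C$ or $\overline{\Q}_p$. Note
that such an embedding takes any finitely generated subfield into a local
field. Let $r_v(\gamma)$ be the spectral radius of $\gamma$ with respect to
$v$, let $\bar\gamma$ be the complex conjugate matrix, and set
$$
\ell_v(\gamma)=\log r_v(\gamma)+\log r_v(\bar\gamma).
$$
For the usual absolute value this is $\ell(\gamma)$. Given $v$ and a number
$\kappa>0$, the \emph{defect} of $\gamma$ is
$$
\df(\gamma)=\kappa\,\ell(\gamma)-\ell_v(\gamma).
$$
It is unchanged by conjugation and by $\gamma\mapsto\bar\gamma$, and
$\df(\gamma^n)=|n|\df(\gamma)$. A \emph{family} in $\Gamma$ with $k\geqslant0$
variables is a map
\begin{equation}\label{E:fam}
\Z^k\to\Gamma,\qquad \gamma(m)=b_1^{m_1}\cdots b_k^{m_k}a,
\end{equation}
where $a,b_i\in\Gamma$ and $b_i\neq1$. Any expression
$a_0b_1^{m_1}a_1\cdots b_k^{m_k}a_k$ can be put in this form by conjugating the
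$b_i$. We say that $M$ has \emph{isolated extremal geodesics} if the following
two conditions hold for some $v$ and $\kappa$:

\vskip2mm

\noindent(A) \emph{$\df(\gamma)\geqslant0$ for all $\gamma\in\Gamma$, and
$\df(b)=0$ for some $b\neq1$;}

\vskip1mm

\noindent(B) \emph{for every $B>0$ there are finitely many families such that
each $\gamma\in\Gamma$ with $\df(\gamma)\leqslant B$ is conjugate to a value of
one of them.}

\vskip2mm

\noindent Informally, Galois conjugation stretches finitely many closed
geodesics the most, and every departure from them has a definite cost. The main
result is the following.

\vskip2mm

\noindent{\bf Theorem \ref{T:Main}.} {\it Let $M$ have isolated extremal
geodesics. Then a manifold $M'$ of the same dimension is commensurable to $M$
if and only if it is boundedly length-commensurable to $M$.}

\vskip2mm

Call $M$ \emph{length-rigid} if it satisfies the conclusion of this theorem.
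In dimension three, this turns out to be the typical situation.

\vskip2mm

\noindent{\bf Theorem \ref{T:Dehn}.} {\it For every $V>0$, all but finitely
many $3$-manifolds of volume at most $V$ have isolated extremal geodesics, and
hence are length-rigid.}

\vskip2mm

We stress that the volume bound concerns $M$ only. The manifold $M'$ and the
integer $N$ are arbitrary. In dimension two, the criterion applies to surfaces
with algebraic traces in every part of the moduli space.

\vskip2mm

\noindent{\bf Theorem \ref{T:Surf}.} {\it Let $g\geqslant2$ and let $F$ be a
real quadratic field. The length-rigid surfaces with invariant trace field $F$
are dense in the moduli space of surfaces of genus $g$.}

\vskip2mm

These results do not settle the expectation of \cite{CRR1}. We need $N$ in
(\ref{E:BLC}) to be independent of the geodesic, and we do not know whether
every nonarithmetic manifold has isolated extremal geodesics.

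In \S\ref{S:Fam}, we show that an identity between the traces of two families
forces their axes to be congruent. In \S\ref{S:Def}, we prove that (B) is
inherited by $M'$, which is what removes the need for any assumption on $M'$.
These two facts are combined in \S\ref{S:Main}, and the criterion is verified
in \S\S\ref{S:Dehn}--\ref{S:Surf}. Several ideas are borrowed. Maximally
stretched geodesics were studied by Thurston \cite{Th2} and by Gu\'eritaud and
Kassel \cite{GK}. Unit equations were applied to products of cyclic groups by
Corvaja, Rapinchuk, Ren and Zannier \cite{CRRZ}. Lemma \ref{L:phi} is a variant
of a device of Abels, Margulis and Soifer \cite{AMS}. Patterns of geodesics
were used to detect commensurability by Schwartz \cite{Sch}, and heights of
Dehn fillings were studied by Jeon \cite{Jeon}.

\section{Traces in families}\label{S:Fam}

Let $\Gamma$ and $\Gamma'$ be the fundamental groups of two manifolds, both
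acting on $\Hy^3$. Recall that in such a group, distinct axes have no common
endpoint, and the stabilizer of an axis is cyclic. For a family (\ref{E:fam}),
let $A_i$ be the axis of $b_i$. We call the family \emph{reduced} if
consecutive terms of the sequence $A_1,\ldots,A_k,aA_1$ are distinct.

\begin{prop}\label{P:Fam}
Let $\gamma(m)$ be a reduced family in $\Gamma$ with $k\geqslant2$ variables,
let $\delta(n)$ be a family in $\Gamma'$ with $k'$ variables, and let
$N\geqslant1$. Then the set of solutions $(m,n)\in\Z^k\times\Z^{k'}$ of
\begin{equation}\label{E:tr}
\tr\gamma(m)^N=\pm\tr\delta(n)
\end{equation}
is a union of at most $C(k,k',N)$ cosets of subgroups, on each of which the
sign is constant. Let $\Lambda\subset\Z^k$ be the projection of one of these
cosets.

\vskip1mm

\noindent{\rm(1)} If $\Lambda$ is a coset of a subgroup of finite index, then
$k\leqslant k'$.

\vskip1mm

\noindent{\rm(2)} Suppose that $k=4$, that all $b_i$ are conjugate to one
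element $b$, and that $\Lambda$ is a subgroup of finite index. Then there is
$g\in\SL_2(\C)$ such that each of $gA_1,\ldots,gA_4$ is the axis of an element
of $\Gamma'$ that is conjugate in $\mathrm{PSL}_2(\C)$ to a nonzero power of
$b$.
\end{prop}

Set $\tau(t)=\mathrm{diag}(t,t^{-1})$ and index the entries of $2\times2$
matrices by signs. Write $b_i=C_i\tau(\lambda_i)C_i^{-1}$ with
$C_i\in\SL_2(\C)$, and put $X_i=C_i^{-1}C_{i+1}$ for $i<k$ and
$X_k=C_k^{-1}aC_1$. With $t_i=\lambda_i^{m_i}$ and indices taken modulo $k$,
\begin{equation}\label{E:exp}
\tr\gamma(m)=\tr\prod_{i=1}^k\tau(t_i)X_i
=\sum_{\varepsilon\in\{\pm1\}^k}\ \prod_{i=1}^k
X_i(\varepsilon_i,\varepsilon_{i+1})\,t_i^{\varepsilon_i}.
\end{equation}
For a reduced family, all entries of all the $X_i$ are nonzero. Since
$\tr\gamma^N$ is a monic polynomial of degree $N$ in $\tr\gamma$, the Newton
polytope of $\tr\gamma(m)^N$ in the variables $t_i$ is then the cube
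$[-N,N]^k$.

We will need the following result.

\begin{thm}[Evertse, Schlickewei, Schmidt {\cite[Theorem 1.1]{ESS}}]\label{T:ESS}
Let $a_1,\ldots,a_s\in\C^\times$ and let $G\subset(\C^\times)^s$ be a subgroup
of rank $r$. The number of solutions $x\in G$ of $\sum a_ix_i=1$ with no
vanishing subsum is bounded in terms of $s$ and $r$ only.
\end{thm}

\begin{proof}[Proof of Proposition \ref{P:Fam}]
For either sign, (\ref{E:tr}) says that a linear combination of boundedly many
characters of $\Z^{k+k'}$ vanishes. Given a solution, partition the terms into
minimal vanishing subsums. By Theorem \ref{T:ESS}, there are boundedly many
possibilities for the ratios of the terms within each subsum. Fixing the
partition and these ratios defines a coset consisting of solutions. This proves
the first assertion.

\vskip1mm

(1) There are $e\geqslant1$, a solution $(m^0,n^0)$ and a linear map
$n\colon e\Z^k\to\Z^{k'}$ such that $(m^0+m,\,n^0+n(m))$ lies in our coset for
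all $m\in e\Z^k$. As a function of $m$, the left side of (\ref{E:tr}) involves
at least $2^k$ distinct characters with nonzero coefficients, and the right
side involves at most $2^{k'}$. Distinct characters are linearly independent,
so $k\leqslant k'$.

\vskip1mm

(2) Here we can take $m^0=0$ and $\lambda_i=\lambda$ for all $i$. Write
$$
\delta(n^0+n(m))=c_1^{n_1(m)}\cdots c_p^{n_p(m)}a',
$$
where $c_j,a'\in\Gamma'$ and the $n_j$ are linear forms. We call the factors
$c_j^{n_j(m)}$ \emph{letters}. The trace does not change if we move the first
letter to the last position, conjugating it by $a'$. Deleting the letters with
$n_j=0$ and merging cyclically adjacent letters with the same axis, we may
assume that all $n_j\neq0$ and that $c_1,\ldots,c_p,a'$ define a reduced family.
(By counting characters as in (1), we have $p\geqslant4$ throughout.) Write
$c_j=C'_j\tau(\mu_j)C_j'^{-1}$. The right side of (\ref{E:tr}) becomes
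$\pm\tr\prod_j\tau(\psi_j)Y_j$, where $\psi_j(m)=\mu_j^{n_j(m)}$ and the
matrices $Y_j$ have nonzero entries.

Let us compare the convex hulls of the characters occurring on the two sides,
in the character group of $e\Z^4$ tensored with $\Q$. On the left we get a cube
with edges parallel to the characters $t_i$. On the right we get the sum of the
segments $[-\psi_j,\psi_j]$, because each vertex of this sum arises from a
single choice of signs and so has a nonzero coefficient. Each of these segments
is parallel to an edge of their sum. Thus every $\psi_j$ is a rational multiple
of some $t_i$, and we say that the $j$th letter has \emph{type}
$i\in\Z/4\Z$. In particular, a power of $c_j$ is conjugate to a nonzero power
of $b$. Replacing $\mu_j$ by $\mu_j^{-1}$ where necessary and $e$ by a multiple,
we arrive at an identity of Laurent polynomials in independent variables
$z_1,\ldots,z_4$,
\begin{equation}\label{E:id}
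\tr\Big(\prod_{i=1}^4\tau(t_i)X_i\Big)^N=\pm\tr\prod_{j=1}^p\tau(\psi_j)Y_j,
\end{equation}
where $t_i=z_i^q$ for some $q\geqslant1$, and $\psi_j$ is a positive power of
$z_i$ for a letter of type $i$.

Fix $i$ and let $f_{\varepsilon\varepsilon'}$ be the entries of
$$
F=X_{i-1}\tau(t_i)X_i\tau(t_{i+1})X_{i+1}.
$$
Up to a monomial, each of them has the form
$$
(\alpha_1z_i^{2q}+\alpha_2)z_{i+1}^{2q}+(\alpha_3z_i^{2q}+\alpha_4)
$$
with all $\alpha_s\neq0$, and $\alpha_1\alpha_4\neq\alpha_2\alpha_3$ since
$\det X_i\neq0$. By Eisenstein's criterion, $f_{\varepsilon\varepsilon'}$ is
irreducible in $\C[z_i^{\pm1},z_{i+1}^{\pm1}]$.

Now take in (\ref{E:id}) the coefficient of the highest or lowest power of
$z_{i-1}$, according to a sign $\varepsilon$, and of the highest or lowest power
of $z_{i+2}$, according to a sign $\varepsilon'$. On the left we get a nonzero
constant times $f_{\varepsilon\varepsilon'}^N$. On the right we get a nonzero
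constant times a product over the maximal cyclic runs of letters of types $i$
and $i+1$. A run consisting of the letters $j+1,\ldots,j'-1$ contributes an
entry of
$$
W=Y_j\tau(\psi_{j+1})Y_{j+1}\cdots\tau(\psi_{j'-1})Y_{j'-1}.
$$
All entries of $W$ have the same Newton polygon, which is centered at the
origin and is not a point. The entry in question must therefore be a constant
times $f_{\varepsilon\varepsilon'}^{\,s}$, where $s\geqslant1$ depends only on
the run. In particular, every such run contains letters of both types.

It follows that every maximal run of letters of a single type $i$ has a neighbor
of type $i+1$ and a neighbor of type $i-1$. So the types either increase by one
from each such run to the next, or decrease by one. Inverting the word if
necessary, we may assume that they increase. Take $i=2$ and a maximal run of
types $2$ and $3$; after a rotation, we may assume that $1\leqslant j<j'\leqslant p$.
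The $j$th letter has type $1$ and the $j'$th has type $4$. Hence the four
choices of signs give the four entries of $W$:
$$
W(\varepsilon,\varepsilon')=\beta_{\varepsilon\varepsilon'}
f_{\varepsilon\varepsilon'}^{\,s},\qquad
\beta_{\varepsilon\varepsilon'}\in\C^\times.
$$
Put $x=f_{++}f_{--}$, which is nonconstant. From $\det F=\det W=1$ we obtain
$$
\beta_{++}\beta_{--}\,x^s-\beta_{+-}\beta_{-+}\,(x-1)^s=1.
$$
This forces $s=1$ and $\beta_{++}\beta_{--}=\beta_{+-}\beta_{-+}=1$. So
$W=d_1Fd_2$ with constant diagonal $d_1,d_2\in\SL_2(\C)$.

Let $w(m)\in\Gamma'$ be the product of the letters of our run. Then
$W=C_j'^{-1}w(m)C'_{j'}$, while $F=C_1^{-1}b_2^{m_2}b_3^{m_3}C_4$. Setting $m=0$
shows that $C'_jd_1C_1^{-1}=C'_{j'}d_2^{-1}C_4^{-1}$. Call this matrix $g$. Then
$gA_1$ and $gA_4$ are the axes of $c_j$ and $c_{j'}$, and
$gb_2^{m_2}b_3^{m_3}g^{-1}=w(m)\in\Gamma'$ for all $m\in e\Z^4$. This proves
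(2).
\end{proof}

\section{Elements of bounded defect}\label{S:Def}

In this section and the next, $M=\Hy^d/\Gamma$ satisfies (A) and (B), and
$M'=\Hy^d/\Gamma'$ satisfies (\ref{E:BLC}). Defects in $\Gamma'$ are defined
using the same $v$ and $\kappa$. Our aim is to prove the following.

\begin{thm}\label{T:Def}
The group $\Gamma'$ satisfies {\rm(B)}, and the set $\mathcal A'$ of axes of its
nontrivial elements of defect zero is a finite union of $\Gamma'$-orbits.
\end{thm}

Let $E$ be a finitely generated field, stable under complex conjugation, that
contains the matrix entries of $\Gamma$ and $\Gamma'$. For $d=3$, Mostow
rigidity allows us to conjugate the groups so that $E$ is a number field. In
that case, call an element with trace $t$ \emph{generic} if
$(t^2-4)(\bar t^{\,2}-4)$ is not a square in $E$. For $d=2$, every nontrivial
element is called generic.

\begin{lemma}\label{L:gen}
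{\rm(1)} Let $\gamma$ be a generic element of one of the two groups. Then the
other group contains an element $\delta$ such that $\tr\gamma^N$ equals
$\pm\tr\delta$ or $\pm\tr\bar\delta$. In particular, $\df(\delta)=N\df(\gamma)$.

\vskip1mm

\noindent{\rm(2)} In each of the two groups, some coset of a normal subgroup of
finite index consists of generic elements.
\end{lemma}

\begin{proof}
(1) By (\ref{E:BLC}), there is $\delta$ with $\ell(\delta)=\ell(\gamma^N)$. For
$d=2$ this is enough, so let $d=3$. For an element with trace $t$ and length
$\ell$, the number $e^{\ell}+e^{-\ell}$ is a root of
$$
x^2-t\bar t\,x+(t^2+\bar t^{\,2}-4)\in E[x],
$$
whose discriminant is $(t^2-4)(\bar t^{\,2}-4)$. The element $\gamma^N$ is
generic, so its polynomial is irreducible over $E$. Having a root in common with
the polynomial of $\delta$, it coincides with the latter. So the unordered pair
$\{t^2,\bar t^{\,2}\}$ is the same for $\gamma^N$ and $\delta$.

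(2) For $d=2$, use residual finiteness. For $d=3$, the pairs
$(\gamma,\bar\gamma)$ are Zariski-dense in $\SL_2\times\SL_2$ by Borel's density
theorem. By strong approximation \cite{Nori}, their reductions fill
$\SL_2(\mathbb F_p)^2$ for almost all primes of $E$ of degree one. Take a
congruence class on which $(t^2-4)(\bar t^{\,2}-4)$ is a quadratic nonresidue.
\end{proof}

Let $o\in\Hy^d$ be the standard base point, so that $d(o,go)=2\log\|g\|$ for the
usual operator norm. We will use three norms of $g\in\Gamma'$, namely $\|g\|$ and
the operator norms $\|g\|_v$ and $\|\bar g\|_v$. Each is a norm on matrices over
a local field. Put
$$
\varphi(g)=2\kappa\log\|g\|-\log\|g\|_v-\log\|\bar g\|_v.
$$

\begin{lemma}\label{L:phi}
There are a finite set $\Phi\subset\Gamma'$ and a constant $C$ with the
following property: for every $g\in\Gamma'$ there is $f\in\Phi$ such that $gf$ is
generic and $\df(gf)\leqslant\varphi(g)+C$. Consequently, $\varphi\geqslant-C$
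on $\Gamma'$.
\end{lemma}

\begin{proof}
Let $\Gamma'_0$ be the normal subgroup in Lemma \ref{L:gen}(2), and let $X,Y$ be
matrices of norm one over the local field attached to $v$. By Zariski-density,
every coset of $\Gamma'_0$ contains an element $f$ with $\tr(Xf)\neq0$ and
$\tr(Y\bar f)\neq0$. By compactness, finitely many $f$ suffice for all $X,Y$,
with both traces bounded away from zero. So there is a finite set $\Phi$ from
which we can always choose $f$ with $gf$ generic and
$$
|\tr(gf)|_v\geqslant c\|g\|_v,\qquad |\tr(\bar g\bar f)|_v\geqslant c\|\bar g\|_v,
$$
where $c>0$ is fixed. As $2r_v\geqslant|\tr|_v$ and
$\ell(gf)\leqslant2\log\|g\|+O(1)$, the first assertion follows. The second holds
because $\df(gf)\geqslant0$ by (A) and Lemma \ref{L:gen}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Def}]
Fix $B$, and let $\delta\in\Gamma'$ be nontrivial with $\df(\delta)\leqslant B$.
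All constants below are independent of $\delta$. Let $\Delta$ be the diameter of
$M'$. After conjugation, the axis of $\delta$ has a point within $\Delta$ of $o$,
and then $\varphi(\delta)\leqslant B+O(1)$. Divide the segment between this point
and its image under $\delta$ into $n=\lceil\ell(\delta)\rceil$ parts of equal
length $\theta\leqslant1$; note that $\theta$ is bounded away from zero. Choose
$x_0=1,x_1,\ldots,x_n=\delta$ in $\Gamma'$ with $x_io$ within $\Delta$ of the
$i$th division point. Then
\begin{equation}\label{E:geo}
|d(x_io,x_jo)-(j-i)\theta|\leqslant2\Delta\qquad(i\leqslant j).
\end{equation}

For $i\leqslant j$ write $\delta=x_iuy$, where $u=x_i^{-1}x_j$. By
(\ref{E:geo}), the usual norm is multiplicative on this product up to a bounded
factor. Therefore
\begin{multline*}
\varphi(x_i)+\varphi(u)+\varphi(y)
+\log\frac{\|x_i\|_v\|u\|_v\|y\|_v}{\|\delta\|_v}
+\log\frac{\|\bar x_i\|_v\|\bar u\|_v\|\bar y\|_v}{\|\bar\delta\|_v}\\
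\leqslant\varphi(\delta)+O(1).
\end{multline*}
Each of the five terms on the left is bounded below, so each is bounded. In
particular, $\varphi(x_i)$ is bounded. Moreover, since $\delta=x_jy$, each of our
three norms satisfies
\begin{equation}\label{E:mult}
\|x_i\|\cdot\|x_i^{-1}x_j\|\leqslant C_1\|x_j\|\qquad(i\leqslant j)
\end{equation}
with a constant $C_1$.

\vskip1mm

\emph{Step 1: repeating parts of $\delta$.} For each of the three norms write
$x_i=\alpha_i\xi_i$, with $\alpha_i$ a scalar of the corresponding local field
and $\|\xi_i\|=1$. The three matrices $\xi_i$ and the number $\varphi(x_i)$ form
the \emph{state} of $i$. The states lie in a fixed compact set. Given
$\eta>0$, call $i<j$ an \emph{$\eta$-pair} if $x_i\neq x_j$ and the states of $i$
and $j$ differ by at most $\eta$. By (\ref{E:geo}) and compactness, there is
$T=T(\eta)$ such that any $T$ consecutive indices contain an $\eta$-pair.

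Fix integers $k$ and $R$. Let $i_1<j_1<\cdots<i_k<j_k$, where each $(i_l,j_l)$ is
an $\eta$-pair, and put $w_l=x_{j_l}x_{i_l}^{-1}$. We claim that if $\eta$ is
small enough in terms of $B$, $k$ and $R$, then
\begin{equation}\label{E:pump}
\varphi(w_1^{m_1}\cdots w_k^{m_k}\delta)\leqslant\varphi(\delta)+1
\qquad\text{for } 1\leqslant m_1,\ldots,m_k\leqslant R.
\end{equation}
Indeed, put $u_l=x_{i_l}^{-1}x_{j_l}$. Then
$$
w_1^{m_1}\cdots w_k^{m_k}\delta=x_{j_1}u_1^{m_1}\,(x_{j_1}^{-1}x_{j_2})\,
u_2^{m_2}\cdots u_k^{m_k}\,(x_{j_k}^{-1}\delta).
$$
Consider one of the three norms and let $\sigma_l=\alpha_{j_l}/\alpha_{i_l}$. The
matrix $U_l=\sigma_l^{-1}u_l$ has norm at most $C_1$ by (\ref{E:mult}), and
$\xi_{i_l}U_l=\xi_{j_l}$. Hence $\xi_{j_l}U_l^m=\xi_{j_l}+O(\eta)$ for
$m\leqslant R$. Multiplying out from the left and applying (\ref{E:mult}) at each
stage, we obtain
$$
w_1^{m_1}\cdots w_k^{m_k}\delta=\sigma_1^{m_1}\cdots\sigma_k^{m_k}
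\big(\delta+O(\eta)\|\delta\|\big),
$$
with implied constants depending on $B$, $k$ and $R$. So the left side of
(\ref{E:pump}) is
$$
\varphi(\delta)+\sum_lm_l\big(\varphi(x_{j_l})-\varphi(x_{i_l})\big)+O(\eta)
=\varphi(\delta)+O(\eta),
$$
which proves the claim.

\vskip1mm

\emph{Step 2: the axes of the $w_l$ cannot change often.} By (\ref{E:pump}) and
Lemma \ref{L:phi}, for each $m\in[1,R]^k$ there is $f\in\Phi$ such that
$w_1^{m_1}\cdots w_k^{m_k}\delta f$ is generic and has defect at most a constant
$B_1$. The point is that $B_1$ depends on neither $k$ nor $R$. Apply (B) to
$\Gamma$ with the bound $NB_1$, and let $k_0$ be the largest number of variables
in the resulting families. By Lemma \ref{L:gen}(1), there are one $f$ and one
family $\gamma(n)$, which is one of those families or its complex conjugate, such
that
\begin{equation}\label{E:many}
\tr(w_1^{m_1}\cdots w_k^{m_k}\delta f)^N=\pm\tr\gamma(n)
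\end{equation}
is solvable in $n$ for at least $cR^k$ points $m\in[1,R]^k$. Here $c>0$ is
independent of $k$ and $R$.

Take $k=k_0+2$, and suppose that $w_l$ and $w_{l+1}$ have distinct axes for all
$l<k$. If the family on the left of (\ref{E:many}) is not reduced, then $\delta f$
maps the axis of $w_1$ to that of $w_k$. In this case, fix $m_k$ at a value for
which the proportion of solvable cases is still at least $c$; the remaining family
is reduced. Either way, we have a reduced family with $k_1>k_0$ variables. A coset
of a subgroup of infinite index in $\Z^{k_1}$ has at most $R^{k_1-1}$ points in
$[1,R]^{k_1}$. So if $R$ is large in terms of $c$, $k$ and $N$, one of the cosets
provided by Proposition \ref{P:Fam} projects onto a coset of a subgroup of finite
index. This contradicts part (1) of that proposition.

We now fix $k$, then $R$, then $\eta$, and then $T$ as above. We have shown that
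among any $k$ successive $\eta$-pairs, two neighbors have the same axis, the axis
of $(i,j)$ being that of $x_jx_i^{-1}$.

\vskip1mm

\emph{Step 3: conclusion.} Cut $\{0,\ldots,n\}$ into blocks of $T$ consecutive
indices and a remainder. Choose an $\eta$-pair in each block, and group the blocks
into maximal runs with a common axis. By Step 2, there are fewer than $k$ runs.
For all chosen pairs, the elements $x_i^{-1}x_j$ lie in a fixed finite set
$\mathcal U$. Let $(i,j)$ and $(i',j')$ be the first and last pairs of a run with
axis $A$. Then $x_i^{-1}A$ and $x_{i'}^{-1}A$ are axes of elements of
$\mathcal U$, and $x_i^{-1}x_{i'}$ maps the second of these to the first. So
$x_i^{-1}x_{i'}$ lies in one of finitely many cosets of cyclic subgroups. The parts
of $\delta$ before, between and after the runs lie in a fixed finite set by
(\ref{E:geo}). This proves (B) for $\Gamma'$.

Finally, let $\df(\delta)=0$, and apply the above to the powers of $\delta$, with
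the same $B$. The points $x_io$ of a run are at bounded distance from the axis of
the run. So arbitrarily long segments of the axis of $\delta$ stay at bounded
distance from members of the set $\mathcal A_0$ of $\Gamma'$-translates of axes of
elements of $\mathcal U$. Translating by powers of $\delta$, we can keep the
midpoints of these segments in a compact set. Since $\mathcal A_0$ is locally
finite, one of its members is at bounded distance from the whole axis of $\delta$,
and hence equals it. Thus $\mathcal A'\subset\mathcal A_0$.
\end{proof}

\section{Commensurability}\label{S:Main}

\begin{thm}\label{T:Main}
Let $M$ have isolated extremal geodesics. Then a manifold $M'$ of the same
dimension is commensurable to $M$ if and only if it is boundedly
length-commensurable to $M$.
\end{thm}

If $M$ and $M'$ have a common cover of degree at most $n$ over each, then
(\ref{E:BLC}) holds with $N=n!$. For the converse, we keep the notation of
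\S\ref{S:Def}. Let $b\in\Gamma$ be as in (A), and let $\Gamma_0a$ be a coset of
generic elements as in Lemma \ref{L:gen}(2).

\begin{lemma}\label{L:four}
Let $A_1,\ldots,A_4$ be $\Gamma$-translates of the axis of $b$ such that
consecutive terms of $A_1,\ldots,A_4,aA_1$ are distinct. Then some isometry of
$\Hy^3$ maps all four $A_i$ into $\mathcal A'$.
\end{lemma}

\begin{proof}
Let $b_i$ be a conjugate of $b$ with axis $A_i$, and consider the reduced family
$\gamma(m)=b_1^{m_1}\cdots b_4^{m_4}a$. Let all $m_i$ be large and positive, with
sum $|m|$. Clearly $\ell(\gamma(m))\leqslant|m|\,\ell(b)+O(1)$. We also have
$$
\log r_v(\gamma(m))\geqslant|m|\log r_v(b)-O(1).
$$
This is trivial if $r_v(b)=1$; otherwise it holds because one term of
(\ref{E:exp}) dominates the others at $v$. The same applies to the complex
conjugates. Since $\df(b)=0$, the defect of $\gamma(m)$ is bounded.

If the $m_i$ are divisible by $[\Gamma:\Gamma_0]$, then $\gamma(m)$ is generic. By
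Lemma \ref{L:gen}(1) and Theorem \ref{T:Def}, equation (\ref{E:tr}) then has a
solution $n$ for one of finitely many families $\delta(n)$ in $\Gamma'$ or
$\overline{\Gamma'}$. So all these $m$ are covered by finitely many cosets
$\Lambda$ as in Proposition \ref{P:Fam}. Let $e$ be a common multiple of
$[\Gamma:\Gamma_0]$ and of the indices of those $\Lambda$ that have finite index.
The other cosets have density zero, so some $\Lambda$ of finite index meets
$e\Z^4$. It then contains $0$, i.e., it is a subgroup, and Proposition
\ref{P:Fam}(2) applies. The elements that it provides have defect zero. If the
family lies in $\overline{\Gamma'}$, compose $g$ with complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Fix two distinct $\Gamma$-translates $A_1,A_2$ of the axis of $b$, and let
$\mathcal G$ be the set of isometries of $\Hy^3$ that map both into $\mathcal A'$.
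By Theorem \ref{T:Def}, there are finitely many $\Gamma'$-orbits of pairs in
$\mathcal A'$ at a given distance. Furthermore, the pair $(A_1,A_2)$ has a finite
stabilizer in the isometry group. So $\mathcal G$ is a finite union of cosets
$\Gamma'g_1,\ldots,\Gamma'g_s$.

Let $h\in\Gamma$ satisfy $hA_1\neq A_2$ and $hA_2\neq aA_1$; this excludes at most
two cosets of cyclic subgroups. Applying Lemma \ref{L:four} to
$A_1,A_2,hA_1,hA_2$, we find $g\in\mathcal G$ with $gh\in\mathcal G$. Hence
$h\in g_i^{-1}\Gamma'g_j$ for some $i,j$. So $\Gamma$ is covered by finitely many
cosets of cyclic subgroups and of the subgroups $\Gamma\cap g_i^{-1}\Gamma'g_i$. By
B.~H.~Neumann's lemma \cite{Neu}, one of these subgroups has finite index in
$\Gamma$, and it must be some $\Gamma\cap g_i^{-1}\Gamma'g_i$. If $d=2$, comparing
limit sets shows that $g_i$ preserves $\Hy^2$. In both cases the intersection acts
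cocompactly on $\Hy^d$, so it also has finite index in $g_i^{-1}\Gamma'g_i$.
\end{proof}

\section{Three-manifolds of bounded volume}\label{S:Dehn}

\begin{thm}\label{T:Dehn}
For every $V>0$, all but finitely many $3$-manifolds of volume at most $V$ have
isolated extremal geodesics, and hence are length-rigid.
\end{thm}

Let $M_j=\Hy^3/\Gamma_j$ be pairwise nonisometric, of volume at most $V$. It is
enough to prove that at least one $M_j$ has isolated extremal geodesics. We first
recall the theory of J{\o}rgensen and Thurston (\cite[Ch.~5]{Th1},
\cite[Ch.~E]{BP}). After passing to a subsequence, the $M_j$ are Dehn fillings of a
cusped hyperbolic manifold of finite volume, to which they converge geometrically.
Let $\Pi$ be its fundamental group, with cusp subgroups $P_1,\ldots,P_r\simeq\Z^2$.
The holonomies $\rho_j\colon\Pi\to\Gamma_j$ converge to the holonomy $\rho_0$ of
the complete structure, and they lift to $\SL_2(\C)$ compatibly with this
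convergence. Each $\rho_j(P_i)$ is generated by a \emph{core} element, whose
length tends to $0$. For a small fixed $\epsilon$ and all large $j$:

\vskip1mm

\noindent(a) the $\epsilon$-thin part of $M_j$ consists of tubes around the cores,
whose radii tend to infinity and whose lifts to $\Hy^3$ are at least $1$ apart;

\noindent(b) the complement of these lifts is at bounded distance from
$\Gamma_jo$, and the boundary of the lift stabilized by $\rho_j(P_i)$ is at bounded
distance from $\rho_j(P_i)o$;

\noindent(c) the elements of $\Gamma_j$ that move $o$ by at most any given constant
lie in the image of a fixed finite subset of $\Pi$.

\vskip1mm

Normalize the representations near $\rho_0$ by making one loxodromic element
diagonal and setting an off-diagonal entry of a second one equal to $1$. Adjoin, as
further coordinates, the eigenvalues of a basis of each $P_i$ on a common
eigenvector. We get an affine variety $\mathfrak X$ over $\Q$, points
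$z_j\in\mathfrak X(\overline\Q)$ converging to a point $z_0$, and the eigenvalue map
$\pi\colon\mathfrak X\to\mathbb G_m^{2r}$. By Thurston's theorem (see \cite{NZ}),
$\pi$ is finite-to-one near $z_0$, and it maps a neighborhood of $z_0$ into a smooth
analytic germ $\Sigma$. In logarithmic coordinates $(u_i,u'_i)$, the tangent space
of $\Sigma$ is
\begin{equation}\label{E:cusp}
u'_i=\omega_iu_i\quad(i=1,\ldots,r),\qquad\text{where }\omega_i\notin\R.
\end{equation}

Fix a sufficiently large finite generating set $S\subset\Pi$, as specified in the
next proof. Let $\mathcal X_j$ consist of the matrices $\rho_j(s)$ for $s\in S$, the
projectors onto the eigenlines of the groups $\rho_j(P_i)$, and the complex
conjugates of all these. For a place $v$, put
$$
H_j(v)=\epsilon_v+\sum_{X\in\mathcal X_j}\log^+\|X\|_v,\qquad
\kappa_j(v)=\max_{b\ \mathrm{core}}\frac{\ell_v(b)}{\ell(b)},
$$
where $\epsilon_v=2$ for archimedean $v$ and $\epsilon_v=0$ otherwise.

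\begin{lemma}\label{L:core}
There is a constant $C_0$ such that, for large $j$, the inequality
$\kappa_j(v)>C_0H_j(v)$ implies {\rm(A)} and {\rm(B)} for $\Gamma_j$ with
$\kappa=\kappa_j(v)$.
\end{lemma}

\begin{proof}
Powers of cores have nonnegative defect, and some core has defect zero. Let
$\gamma$ represent any other closed geodesic, and let $\Theta$ be the length of its
part outside the tubes. By (a), $\Theta$ is bounded away from zero and the geodesic
crosses the tubes at most $\Theta$ times. Cut the part outside the tubes into
$O(\Theta)$ arcs of length at most $1$, and approximate their endpoints by orbit
points using (b). By (c), for a suitable fixed $S$, the element $\gamma$ is
conjugate to a product of $O(\Theta)$ elements of $\rho_j(S)$ and of one power
$b^n$ of a core for each crossing.

The projection onto the axis of a core is $1$-Lipschitz. By (a), it maps sets of
bounded diameter near the boundary of the tube to sets of diameter $o(1)$ as
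$j\to\infty$. So $|n|\ell(b)$ exceeds the length of the corresponding crossing by at
most $o(1)$. Summing over the crossings, for large $j$ we have
$$
\sum|n|\,\ell(b)\leqslant\ell(\gamma)-\Theta/2.
$$
Expressing $b^n$ through its two projectors shows that
$$
\log\|b^n\|_v+\log\|\bar b^{\,n}\|_v\leqslant|n|\,\ell_v(b)+H_j(v).
$$
Consequently,
$$
\ell_v(\gamma)\leqslant\kappa\,(\ell(\gamma)-\Theta/2)+C_2\Theta H_j(v),
$$
where $C_2$ does not depend on $j$ or $v$. With $C_0=4C_2$, this gives
$\df(\gamma)\geqslant\kappa\Theta/4$, and (A) follows. A bound on the defect now
bounds $\Theta$, hence the number of factors in our product, which gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dehn}]
In view of Lemma \ref{L:core}, we may suppose that $\kappa_j(v)\leqslant C_0H_j(v)$
for all $v$ and all large $j$, and seek a contradiction. For a fixed $p\in P_i$, the
element $\rho_j(p)$ is a power of a core, so
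$$
\ell_v(\rho_j(p))\leqslant C_0H_j(v)\,\ell(\rho_j(p)).
$$
Here $\ell(\rho_j(p))\to0$ because $\rho_0(p)$ is parabolic. Sum this inequality,
with the usual weights, over the places of a number field containing the coordinates
of $z_j$ and their complex conjugates. Let $h$ be the absolute logarithmic Weil
height. The entries of the matrices in $\mathcal X_j$ are fixed rational functions of
these numbers, so the weighted sum of the $H_j(v)$ is $O(h(z_j)+1)$. On the left we
get four times the height of an eigenvalue of $\rho_j(p)$. Therefore
\begin{equation}\label{E:h1}
h(\pi(z_j))=o(h(z_j)+1).
\end{equation}

Pass to a subsequence whose Zariski closure $Z$ is minimal. Then $Z$ is irreducible,
has positive dimension and contains $z_0$, and each of its proper closed subsets
contains only finitely many $z_j$. As $\pi$ is finite-to-one near $z_0$, the closure
$Y$ of $\pi(Z)$ has the same dimension as $Z$. Hence every coordinate on $Z$ satisfies
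a polynomial equation over $\overline\Q[Y]$ whose leading coefficient is nonzero at
almost all $\pi(z_j)$. It follows that $h(z_j)=O(h(\pi(z_j))+1)$. Together with
(\ref{E:h1}), this gives $h(\pi(z_j))\to0$.

By Zhang's theorem \cite{Zh}, an irreducible subvariety of a torus that contains a
Zariski-dense set of points of height at most $\eta$, for every $\eta>0$, is a
translate of a subtorus. So $Y$ is such a translate, and in particular it is smooth.
The image of the germ of $Z$ at $z_0$ lies in $Y\cap\Sigma$ and has dimension
$\dim Y$. Hence the germ of $Y$ at $\pi(z_0)$ lies in $\Sigma$, and its tangent space
satisfies (\ref{E:cusp}). This tangent space is defined over $\Q$, so it also
satisfies $u_i'=\bar\omega_iu_i$ for all $i$. It is therefore zero, contradicting
$\dim Y>0$.
\end{proof}

\section{An example: Surfaces over a real quadratic field}\label{S:Surf}

\begin{thm}\label{T:Surf}
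Let $g\geqslant2$ and let $F$ be a real quadratic field. The length-rigid surfaces
with invariant trace field $F$ are dense in the moduli space of surfaces of genus
$g$.
\end{thm}

Let $\mathcal T$ be the Teichm\"uller space of genus $g$. For $X\neq Y$ in
$\mathcal T$, let $\kappa(X,Y)>1$ be the least Lipschitz constant of a map $X\to Y$
compatible with the markings. Thurston \cite[\S\S8, 10]{Th2} associated with $(X,Y)$
a maximally stretched lamination, and showed that the pairs for which it is a simple
closed geodesic $\beta\subset X$ form an open dense subset
$\mathcal O\subset\mathcal T\times\mathcal T$. For such a pair, the ratio of the
lengths of $\beta$ in $Y$ and in $X$ is $\kappa(X,Y)$. Moreover, there is a
$\kappa(X,Y)$-Lipschitz map $X\to Y$, compatible with the markings, whose local
Lipschitz constant is strictly smaller at every point outside $\beta$
(\cite[\S8]{Th2}, \cite[\S\S4, 9]{GK}).

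\begin{lemma}\label{L:surf}
Let $(X,Y)\in\mathcal O$, and suppose that an automorphism $\sigma$ of $\C$ carries
the squares of the traces of the holonomy of $X$ to those of $Y$. Then $X$ has
isolated extremal geodesics.
\end{lemma}

\begin{proof}
Take $|x|_v=|\sigma(x)|$ and $\kappa=\kappa(X,Y)$. Then $\ell_v$ is the length
function of $Y$, so (A) holds. Choose an embedded open collar of $\beta$. The local
Lipschitz constant is upper semicontinuous, so outside the collar it is at most
$\kappa-\eta$ for some $\eta>0$. Hence the defect of a closed geodesic is at least
$\eta$ times the length of its part outside the collar. The lifts of the collar are a
definite distance apart, so a bound on the defect also bounds the number of visits to
the collar. Each visit contributes a power of the element representing $\beta$, and
the arcs between the visits contribute elements of a finite set. This gives (B).
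\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Surf}]
The variety of representations of a surface group in $\mathrm{GL}_2$ is $\Q$-rational
\cite{RBC}, and the irreducible representations are smooth points of it. By weak
approximation at the two real places of $F$, a pair of Fuchsian representations in
$\SL_2(\R)$ can be approximated by the two real embeddings of a single representation
in $\mathrm{GL}_2(F)$. Fuchsian representations form an open set, so the pairs $(X,Y)$
obtained in this way are dense in $\mathcal T\times\mathcal T$, and hence in
$\mathcal O$. For each such pair in $\mathcal O$, the invariant trace field of $X$ is
contained in $F$, and it is not $\Q$ because $X\neq Y$. It remains to extend the
nontrivial automorphism of $F$ to $\C$ and apply Lemma \ref{L:surf} and Theorem
\ref{T:Main}.
\end{proof}

\noindent{\bf Remark 6.3.} Let $M$ be one of the manifolds produced in
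\S\S\ref{S:Dehn}--\ref{S:Surf}, and suppose that $M'$ is length-commensurable but not
commensurable to $M$. By Theorem \ref{T:Main}, the rational factors needed to match
their lengths cannot all have bounded numerators and denominators. Our method does not
exclude this possibility, since the defect of the element matched with $\gamma$ grows
with the factor.

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~Margulis, G.~Soifer, \emph{Semigroups containing proximal
linear maps}, Israel J. Math. {\bf 91} (1995), 1--30.

\bibitem{BLS} L.~Battista, N.~Le Quellec, J.~Souto, \emph{A theorem of Wolpert, and
some variations}, arXiv:2607.12977.

\bibitem{BP} R.~Benedetti, C.~Petronio, \emph{Lectures on hyperbolic geometry},
Springer, 1992.

\bibitem{CRR1} V.~Chernousov, A.~Rapinchuk, I.~Rapinchuk, \emph{The genus of a division
algebra and the unramified Brauer group}, arXiv:1303.0390.

\bibitem{CRR2} V.~Chernousov, A.~Rapinchuk, I.~Rapinchuk, \emph{Simple algebraic groups
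with the same maximal tori, weakly commensurable Zariski-dense subgroups, and good
reduction}, arXiv:2112.04315.

\bibitem{CHLR} T.~Chinburg, E.~Hamilton, D.~Long, A.~Reid, \emph{Geodesics and
commensurability classes of arithmetic hyperbolic 3-manifolds}, Duke Math. J.
{\bf 145} (2008), 25--44.

\bibitem{CRRZ} P.~Corvaja, A.~Rapinchuk, J.~Ren, U.~Zannier, \emph{Non-virtually
abelian anisotropic linear groups are not boundedly generated}, Invent. Math.
{\bf 227} (2022), 1--26.

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei, W.~M.~Schmidt, \emph{Linear equations
in variables which lie in a multiplicative group}, Ann. of Math. {\bf 155} (2002),
807--836.

\bibitem{FM} D.~Futer, C.~Millichap, \emph{Spectrally similar incommensurable
3-manifolds}, arXiv:1609.00748.

\bibitem{GK} F.~Gu\'eritaud, F.~Kassel, \emph{Maximally stretched laminations on
geometrically finite hyperbolic manifolds}, Geom. Topol. {\bf 21} (2017), 693--840.

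\bibitem{Jeon} B.~Jeon, \emph{Hyperbolic 3-manifolds of bounded volume and trace field
degree}, Ph.D. thesis, University of Illinois, 2013.

\bibitem{LMNR} C.~Leininger, D.~B.~McReynolds, W.~Neumann, A.~Reid, \emph{Length and
eigenvalue equivalence}, Int. Math. Res. Not. (2007), no.~24.

\bibitem{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London
Math. Soc. {\bf 29} (1954), 236--248.

\bibitem{NZ} W.~Neumann, D.~Zagier, \emph{Volumes of hyperbolic three-manifolds},
Topology {\bf 24} (1985), 307--332.

\bibitem{Nori} M.~Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbb F_p)$}, Invent.
Math. {\bf 88} (1987), 257--275.

\bibitem{PR} G.~Prasad, A.~Rapinchuk, \emph{Weakly commensurable arithmetic groups and
isospectral locally symmetric spaces}, Publ. Math. IHES {\bf 109} (2009), 113--184.

\bibitem{RBC} A.~Rapinchuk, V.~Benyash-Krivetz, V.~Chernousov, \emph{Representation
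varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math.
{\bf 93} (1996), 29--71.

\bibitem{Reid} A.~Reid, \emph{Isospectrality and commensurability of arithmetic
hyperbolic 2- and 3-manifolds}, Duke Math. J. {\bf 65} (1992), 215--228.

\bibitem{Sch} R.~Schwartz, \emph{Symmetric patterns of geodesics and automorphisms of
surface groups}, Invent. Math. {\bf 128} (1997), 177--199.

\bibitem{Th1} W.~Thurston, \emph{The geometry and topology of three-manifolds},
Princeton lecture notes, 1980.

\bibitem{Th2} W.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces},
arXiv:math/9801039.

\bibitem{Wol} S.~Wolpert, \emph{The length spectra as moduli for compact Riemann
surfaces}, Ann. of Math. {\bf 109} (1979), 323--351.

\bibitem{Zh} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer.
Math. Soc. {\bf 8} (1995), 187--221.

\end{thebibliography}

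\end{document}
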